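\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,23cm},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\title[Optimal constants in dimension two]{Optimal constants in the strong quantitative\\ isoperimetric inequality in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small\noindent{\bf Abstract.}
The strong quantitative isoperimetric inequality bounds the $L^2$ oscillation of the normal of a set by its isoperimetric deficit. We find its optimal constant in the plane and, for every value of the area, on the two-dimensional sphere. No convexity or connectedness is assumed. In the plane the constant is $2-\sqrt2$, and it is approached by two equal discs drifting apart. On the sphere it is attained by two antipodal caps, and we classify all minimizers of the associated variational problem. This answers in dimension two a question of Barchiesi and Julin.
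\end{minipage}
\end{center}

\bigskip
\tableofcontents

\section{Introduction}

\noindent
The quantitative isoperimetric inequality (proved with the sharp exponent by Fusco, Maggi and Pratelli \cite{FuMP}, see also \cite{FMP}) says that the isoperimetric deficit of a set controls the square of its $L^1$ distance from a ball. Fusco and Julin \cite{FJ} found a stronger form, in which the deficit controls the oscillation of the normal. B\"ogelein, Duzaar and Fusco \cite{BDF} proved its counterpart on the sphere. Both proofs are indirect and give no value for the constant. Other approaches, and the question of effective constants, are discussed in \cite{HL,GMR}.

Optimal constants are much harder to come by. For the $L^1$ distance, the best constant is known among planar convex sets \cite{AFN} and in the limit of small asymmetry in the plane \cite{CL}. Among all planar sets an optimal shape exists \cite{CL,BCH}, but its form is only conjectured.

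In Gauss space the strong inequality is stated in terms of the barycenter \cite{BBJ}. Barchiesi and Julin \cite{BJ} computed its optimal constant for sets of measure close to one. They added a repulsive term to the perimeter and showed that, as its strength grows, the minimizer jumps from a half-space to a symmetric strip. They then asked for the analogous result in Euclidean space and on the sphere. Their motivation was the link with the liquid drop model found in \cite{Ju}. That model has since been solved by other means \cite{CG}, which do not give the constants.

In this paper we answer both questions in dimension two. On the sphere the answer covers all areas, and not only an asymptotic range.

To state the result, let $M$ be $\R^2$ or the unit sphere $\Sf^2$, and let $d_y$ be the distance from $y\in M$. Let $E\subset M$ be a set of finite area $|E|$ and finite perimeter $P(E)$, with reduced boundary $\pa^*E$ and exterior normal $\nu$. We define
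\begin{equation}\label{potential}
V_y(E):=\int_{\pa^*E}\la\nu,\nabla d_y\ra\,d\Ha^1=
\begin{cases}
\displaystyle\int_E\frac{dx}{|x-y|}&\text{in }\R^2,\\[3mm]
\displaystyle\int_E\cot d_y\,d\Ha^2&\text{in }\Sf^2,
\end{cases}
\end{equation}
and $V(E):=\max_yV_y(E)$. Up to normalization, the oscillation index of \cite{FJ,BDF} is
\begin{equation}\label{beta}
\beta(E)^2:=\min_{y\in M}\frac12\int_{\pa^*E}|\nu-\nabla d_y|^2\,d\Ha^1=P(E)-V(E).
\end{equation}
We study the functional
\begin{equation}\label{functional}
\F(E):=P(E)+\e\,V(E),\qquad \e\geq0,
\end{equation}
among sets of prescribed area. Geodesic discs minimize the first term and maximize the second. On the sphere $\F(E)=\F(\Sf^2\setminus E)$, so it is enough to consider areas up to $2\pi$.

\begin{mtheorem}
{\rm(i)} Let $M=\R^2$. For $\e\in[0,\sqrt2]$ the only minimizers of \eqref{functional} with given area are the discs. For $\e>\sqrt2$ discs are not minimizers.

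\smallskip
{\rm(ii)} Let $M=\Sf^2$, let the area be $4\pi v$ with $v\in(0,\frac12]$, and set
\[
\e_v:=\sqrt{\frac{2-v}{1-v}}-1.
\]
For $\e\in[0,\e_v)$ the minimizers of \eqref{functional} are the spherical caps. For $\e>\e_v$ they are the unions of two equal antipodal caps and, if $v=\frac12$, the complements of such unions. For $\e=\e_v$ all these sets, and no others, are minimizers.
\end{mtheorem}

By \eqref{beta}, the inequality $\F(E)\geq\F(B)$, where $B$ is a geodesic disc with $|B|=|E|$, is the same as $P(E)-P(B)\geq\frac{\e}{1+\e}\beta(E)^2$. The thresholds therefore give the optimal constants.

\begin{corollary}\label{cor plane}
Let $E\subset\R^2$ and let $B$ be a disc with $|B|=|E|$. Then
\[
P(E)-P(B)\geq(2-\sqrt2)\,\beta(E)^2,
\]
with equality only for discs. The constant is optimal, as shown by two equal discs whose distance tends to infinity.
\end{corollary}

\begin{corollary}\label{cor sphere}
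Let $E\subset\Sf^2$ and let $B$ be a cap with $|B|=|E|=4\pi v$, $v\in(0,\frac12]$. Then
\[
P(E)-P(B)\geq\Bigl(1-\sqrt{\frac{1-v}{2-v}}\,\Bigr)\beta(E)^2 .
\]
Equality holds exactly for the minimizers with $\e=\e_v$ listed above, so the constant is optimal.
\end{corollary}

As $v\to0$ the spherical constant tends to one half of the planar one. The reason is that the potentials of two antipodal caps cancel, while two distant discs merely stop interacting.

Our method is two-dimensional, and we prove nothing for $n\geq3$. In the plane we also do not determine the infimum of \eqref{functional} beyond the threshold.

The starting point is an idea of Bonnesen \cite{Bon}: a convex curve lies in an annulus whose two circles it touches alternately at four points. Fuglede \cite{Fug} extended Bonnesen's inequality to general closed curves, and annular symmetrization is the tool behind the asymptotic constants of \cite{CL}. We need such an annulus for an arbitrary Jordan curve, with the center inside the curve and, on the sphere, its antipode outside. This is obtained in Section \ref{sec center} by a degree argument. The curve then crosses the annulus four times, which gives a gain in the divergence theorem for radial fields.

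On the sphere this gain is enough. In the plane the center may lie in a thin neck or in a hole, where the potential is too small, and the estimate at the center can then be false. We handle a neck by cutting through it, and a hole by averaging the potential around the center.

\section{Notation and set-up}\label{sec notation}

\noindent
In this section we fix the normalization and collect the known facts that we use. We refer to \cite{Ma} for sets of finite perimeter, which we identify up to null sets. We write
\[
p(E):=\frac{P(E)}{2\pi},\qquad g_y(E):=\frac{V_y(E)}{2\pi},\qquad g(E):=\frac{V(E)}{2\pi}.
\]
In the plane we also write $m(E):=|E|/\pi$. Rearrangement and the isoperimetric inequality give
\begin{equation}\label{iso plane}
g(E)\leq\sqrt{m(E)}\leq p(E),
\end{equation}
and the second inequality is strict unless $E$ is a disc. On the sphere, a set of area $4\pi v$ satisfies
\begin{equation}\label{iso sphere}
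p(E)\geq I(v):=2\sqrt{v(1-v)},
\end{equation}
with equality only for caps, for which $g=p$. Moreover $g_{-y}(E)=-g_y(E)$ and $g_y(\Sf^2)=0$. Hence $0\leq g(E)=\max_y|g_y(E)|\leq p(E)$, and $g(E)=0$ when $E=-E$.

By a \emph{Jordan domain} we mean a component $\Omega$ of the complement of a rectifiable Jordan curve $\Gamma\subset M$, the bounded one if $M=\R^2$. Then $\pa^*\Omega=\Gamma$ up to an $\Ha^1$-null set. We use two structure theorems.

\begin{itemize}
\item[(S1)] \cite[Theorem 1 and Corollary 1]{ACMM}. A set $E\subset\R^2$ of finite area and perimeter is a finite or countable disjoint union of indecomposable sets $E_j$, with $P(E)=\sum P(E_j)$. An indecomposable set of finite area has the form $\Omega\setminus H$, where $\Omega$ is a Jordan domain, $H\subset\Omega$, and $P(\Omega\setminus H)=P(\Omega)+P(H)$. In particular its reduced boundary is, up to null sets, the disjoint union of $\pa\Omega$ and $\pa^*H$.

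\smallskip
\item[(S2)] \cite[4.2.25]{Fed}. An integral $1$-current without boundary is a finite or countable sum of oriented rectifiable Jordan curves, whose lengths add up to its mass. Apply this to the boundary of $E\subset\Sf^2$, and let $\Omega_j$ be the smaller side of the $j$-th curve. By the constancy theorem,
\[
1_E=k+\sum_j\epsilon_j1_{\Omega_j},\qquad P(E)=\sum_jP(\Omega_j),\qquad|\Omega_j|\leq2\pi,
\]
with $k\in\mathbb Z$ and $\epsilon_j=\pm1$.
\end{itemize}

We will also need the elementary integrals, valid for $0<s_1<s_2$,
\begin{equation}\label{integrals}
\int_{s_1}^{s_2}\!\sqrt{(s-s_1)(s_2-s)}\,ds=\frac\pi8(s_2-s_1)^2,\qquad
\int_{s_1}^{s_2}\!\frac{\sqrt{(s-s_1)(s_2-s)}}{s}\,ds=\frac\pi2(\sqrt{s_2}-\sqrt{s_1})^2 .
\end{equation}
The next lemma turns crossings of an annulus into length.

\begin{lemma}\label{lem crossing}
Let $r=d_O$ for some $O\in M$. Let $\Gamma'$ be a simple rectifiable arc or closed curve with unit normal $\nu$, contained in $\{r_1\leq r\leq r_2\}$, where $0<r_1<r_2$ and $r_2<\pi$ on the sphere. Assume that $\Gamma'$ consists of $N$ consecutive arcs, each joining $\{r=r_1\}$ to $\{r=r_2\}$. Then every continuous $\phi:[r_1,r_2]\to[-1,1]$ satisfies
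\[
\Ha^1(\Gamma')\geq\int_{\Gamma'}\phi(r)\la\nu,\nabla r\ra\,d\Ha^1+N\int_{r_1}^{r_2}\sqrt{1-\phi^2}\,dr .
\]
\end{lemma}

\begin{proof}
Let $r'$ be the derivative of $r$ with respect to arc length. Almost everywhere $\la\nu,\nabla r\ra^2+r'^2=1$, and so $1\geq\phi\la\nu,\nabla r\ra+\sqrt{1-\phi^2}\,|r'|$. Integrate over $\Gamma'$, and note that $r$ takes every value of $[r_1,r_2]$ on each of the $N$ arcs.
\end{proof}

\section{Existence of a center}\label{sec center}

\noindent
In this section we find the point around which all estimates are made. Let $\Omega$ be a Jordan domain with boundary $\Gamma$. For $y\in M$ let $\mathcal N(y)$ and $\mathcal D(y)$ be the sets of points of $\Gamma$ nearest to $y$ and farthest from $y$. We call $y$ \emph{alternating} if there are four distinct points $Q_1,P_1,Q_2,P_2$, in this cyclic order on $\Gamma$, with $Q_i\in\mathcal N(y)$ and $P_i\in\mathcal D(y)$.

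\begin{theorem}\label{thm center}
Every Jordan domain $\Omega$ contains an alternating point $O$. On the sphere it can be chosen so that $-O\notin\overline\Omega$.
\end{theorem}

\begin{proof}
Fix a homeomorphism $\zeta$ from $\Gamma$ to the unit circle of $\C$, and define
\[
W(y):=\Bigl\{w\in\C:\ \min_{Q\in\mathcal N(y)}\la w,\zeta(Q)\ra>\max_{P\in\mathcal D(y)}\la w,\zeta(P)\ra\Bigr\}.
\]
This is a convex cone which does not contain $0$. The sets $\mathcal N$ and $\mathcal D$ are compact and upper semicontinuous in $y$. Hence $w\in W(y)$ implies $w\in W(y')$ for all $y'$ near $y$, and the set $Z:=\{y:W(y)=\emptyset\}$ is closed.

Every point of $Z$ is alternating. Indeed, suppose that $y$ is not. Then $d_y$ is not constant on $\Gamma$, so $\mathcal N(y)$ and $\mathcal D(y)$ are disjoint, and $\mathcal N(y)$ lies in a single component of $\Gamma\setminus\mathcal D(y)$. Thus some closed arc of the unit circle contains $\zeta(\mathcal N(y))$ and misses $\zeta(\mathcal D(y))$. Its midpoint belongs to $W(y)$.

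If $y\in\Gamma$, then $\mathcal N(y)=\{y\}$ and $\zeta(y)\in W(y)$. In particular $Z\cap\Gamma=\emptyset$.

A partition of unity gives a continuous map $w$ on $M\setminus Z$ with $w(y)\in W(y)$. On the sphere the antipodal map exchanges $\mathcal N$ and $\mathcal D$, so that $W(-y)=-W(y)$ and $Z=-Z$. There we replace $w(y)$ by $w(y)-w(-y)$, and so assume that $w$ is odd. Define
\[
\tilde w(y):=\min\{1,\operatorname{dist}(y,Z)\}\,\frac{w(y)}{|w(y)|}\quad\text{for }y\notin Z,\qquad\tilde w:=0\quad\text{on }Z .
\]
This map is continuous and its zero set is $Z$. On $\Gamma$ both $\tilde w(y)$ and $\zeta(y)$ belong to $W(y)$, so the two maps are homotopic in $\C\setminus\{0\}$. Hence the Brouwer degree is $\deg(\tilde w,\Omega,0)=\pm1$, and $Z\cap\Omega\neq\emptyset$. This settles the planar case.

On the sphere, assume by contradiction that $Z\cap\Omega$ is contained in the symmetric open set $\Omega':=\Omega\cap(-\Omega)$. By excision $\deg(\tilde w,\Omega',0)=\pm1$. But $\tilde w$ is odd, the antipodal map reverses the orientation of $\Sf^2$, and $w\mapsto-w$ preserves that of $\C$. So this degree equals its own negative, which is impossible. Therefore there is $O\in Z\cap\Omega$ with $-O\notin\Omega$. Since $-O\in Z$, we also have $-O\notin\Gamma$.
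\end{proof}

From now on $O$ is the point given by Theorem \ref{thm center}, and
\[
r:=d_O,\qquad r_1:=\min_\Gamma r>0,\qquad r_2:=\max_\Gamma r .
\]
On the sphere $r_2<\pi$. In both geometries $\{r<r_1\}\subset\Omega\subset\{r<r_2\}$, and $r_1=r_2$ only if $\Omega$ is a geodesic disc. If $r_1<r_2$, Lemma \ref{lem crossing} applies to $\Gamma$ with $N=4$ and gives
\begin{equation}\label{key}
p(\Omega)\geq\frac1{2\pi}\int_\Gamma\phi(r)\la\nu,\nabla r\ra\,d\Ha^1+\frac2\pi\int_{r_1}^{r_2}\sqrt{1-\phi^2}\,dr
\end{equation}
for every continuous $\phi:[r_1,r_2]\to[-1,1]$.

\section{The planar case}\label{sec plane}

\noindent
In this section we prove part (i) of the Main Theorem. We set
\[
K:=1+\sqrt2,\qquad\theta:=\frac{\sqrt2-1}{\sqrt2+1}=3-2\sqrt2 .
\]

\begin{theorem}\label{thm plane}
Every $E\subset\R^2$ of positive finite area and finite perimeter satisfies
\[
p(E)+\sqrt2\,g(E)\geq K\sqrt{m(E)},
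\]
with equality only for discs.
\end{theorem}

The main work concerns an indecomposable set $E=\Omega\setminus H$ as in (S1). We place the center $O$ of $\Omega$ at the origin and distinguish the cases $r_1\geq r_2/10$ and $r_1<r_2/10$. In the first case we start from $\Omega$ itself. Define
\[
\tau:=\frac{2\sqrt{r_1r_2}}{r_1+r_2},\qquad
\Theta(\tau):=\Bigl(1-\frac{4\theta}{1+\tau}+\frac{4\tau^2}{(1+\tau)^2}\Bigr)^{1/2},\qquad
S:=(1-\tau^2)(\Theta(\tau)-1).
\]

\begin{lemma}\label{lem domain}
Let $m(\Omega)=1$ and $r_1\geq r_2/10$. Then
\begin{equation}\label{domain}
p(\Omega)+\sqrt2\,g_O(\Omega)\geq K\sqrt{1+S}.
\end{equation}
Moreover $S>0$ unless $\Omega$ is a disc, and $S>\theta^2$ if $r_1\leq\frac49r_2$.
\end{lemma}

\begin{proof}
If $r_1=r_2$, then $S=0$ and equality holds. Let $r_1<r_2$ and $c:=r_1+r_2$. The assumption reads $\tau\geq\tau_0:=2\sqrt{10}/11$, and in particular $\tau>\theta$. Choose
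\[
\phi(r):=\frac Kc\Bigl(r+\frac{r_1r_2}r\Bigr)-\sqrt2 .
\]
Then
\[
1-\phi=\frac K{cr}(r-r_1)(r_2-r),\qquad1+\phi=\frac K{cr}\bigl(r^2-\theta cr+r_1r_2\bigr).
\]
The last quadratic is positive because $\theta<\tau$. Hence $|\phi|\leq1$ on $[r_1,r_2]$.

The fluxes through $\Gamma$ of $r\nabla r$, $\nabla r/r$ and $\nabla r$ are $2\pi$, $2\pi$ and $2\pi g_O(\Omega)$. So \eqref{key} becomes
\[
p(\Omega)+\sqrt2\,g_O(\Omega)\geq\frac Kc(1+r_1r_2)+\frac{2K}{\pi c}\int_{r_1}^{r_2}\sqrt{(r-r_1)(r_2-r)}\;\Psi(1/r)\,dr,
\]
where $\Psi(s):=\sqrt{1-\theta cs+r_1r_2s^2}$. Being the square root of a positive quadratic, $\Psi$ is convex. By \eqref{integrals}, the mean of $1/r$ with respect to the weight $\sqrt{(r-r_1)(r_2-r)}$ is $4/(c(1+\tau))$, and at this point $\Psi$ equals $\Theta(\tau)$. We apply Jensen's inequality and use $4r_1r_2=\tau^2c^2$ and $(r_2-r_1)^2=(1-\tau^2)c^2$. This yields
\[
p(\Omega)+\sqrt2\,g_O(\Omega)\geq K\Bigl(\frac1c+\frac c4\bigl(\tau^2+(1-\tau^2)\Theta(\tau)\bigr)\Bigr)\geq K\sqrt{1+S}.
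\]

The function $\Theta$ is increasing, and direct evaluation gives
\[
\Theta(\tau_0)>1.047,\qquad\Theta(0.6)>1.064,\qquad\Theta(0.7)>1.128,\qquad\Theta(0.85)>1.213 .
\]
So $S>0$ for $\tau\in[\tau_0,1)$. The condition $r_1\leq\frac49r_2$ means $\tau\leq\frac{12}{13}$. On the intervals $[\tau_0,0.6]$, $[0.6,0.7]$, $[0.7,0.85]$ and $[0.85,\frac{12}{13}]$ we bound $S$ from below by
\[
0.64\cdot0.047,\qquad0.51\cdot0.064,\qquad0.2775\cdot0.128,\qquad\tfrac{25}{169}\cdot0.213 ,
\]
respectively. Each of these numbers exceeds $0.03$, while $\theta^2<0.0295$.
\end{proof}

We now put the holes back. A small round hole centered at $O$ lowers $g_O$ by as much as it raises $p$. Since $\sqrt2>1$, the value of the potential at $O$ is not always enough.

\begin{lemma}\label{lem holes}
Let $E=\Omega\setminus H$ be indecomposable, with $r_1\geq r_2/10$. If $E$ is not a disc, then $p(E)+\sqrt2\,g(E)>K\sqrt{m(E)}$.
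\end{lemma}

\begin{proof}
Scale so that $m(\Omega)=1$, and let $\rho:=\sqrt{m(H)}$. Then $m(E)=1-\rho^2$, and $p(H)\geq\rho\geq g_O(H)$ by \eqref{iso plane}. Since $\sqrt2-1=K\theta$, it follows from \eqref{domain} that
\[
p(E)+\sqrt2\,g_O(E)\geq K\bigl(\sqrt{1+S}-\theta\rho\bigr).
\]
So the claim holds whenever $\sqrt{1+S}>\theta\rho+\sqrt{1-\rho^2}$. The right-hand side is at most $\sqrt{1+\theta^2}$. It is also strictly concave in $\rho$, and equals $1$ for $\rho=0$ and $\rho=\frac13$. By Lemma \ref{lem domain} the claim therefore holds if $r_1\leq\frac49r_2$, if $\rho>\frac13$, and if $\rho=0$.

In the remaining case $0<\rho\leq\frac13$ and $r_1>\frac49r_2\geq\frac49$. Set $t:=\frac43\rho$, so that $t\leq r_1$. We average $g_y$ against the classical equilibrium measure of the disc $\{|y|<t\}$, that is, the probability measure with density $\bigl(2\pi t\sqrt{t^2-|y|^2}\bigr)^{-1}$. This density has integral $1/(2t)$ along every line that meets the disc. Integrating in polar coordinates around $x$, we see that its potential is
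\[
k(x)=\frac1t\arcsin\Bigl(\min\Bigl\{1,\frac t{|x|}\Bigr\}\Bigr).
\]
Thus $k\leq\pi/(2t)$ everywhere, and $k(x)\geq1/|x|$ for $|x|\geq t$. Moreover
\[
\frac1{2\pi}\int_{\{|x|<r_1\}}k\,dx=\frac{r_1^2}t\int_0^{t/r_1}\sqrt{1-s^2}\,ds\geq r_1-\frac{t^2}{4r_1}.
\]
The inequality holds because $\xi^{-3}\int_0^\xi(1-\sqrt{1-s^2})\,ds$ increases on $(0,1]$ up to the value $1-\frac\pi4<\frac14$. Since $\{|x|<r_1\}\subset\Omega$, we obtain
\[
g(E)\geq\frac1{2\pi}\int_\Omega k\,dx-\frac1{2\pi}\int_Hk\,dx\geq g_O(\Omega)-\frac{t^2}{4r_1}-\frac{\pi\rho^2}{4t}\geq g_O(\Omega)-\rho^2-\frac{3\pi}{16}\rho .
\]
Now use \eqref{domain}, $p(H)\geq\rho$ and $\sqrt{1-\rho^2}\leq1-\rho^2/2$ to get
\[
p(E)+\sqrt2\,g(E)-K\sqrt{1-\rho^2}\geq\Bigl(1-\frac{3\sqrt2\,\pi}{16}\Bigr)\rho-\frac{\sqrt2-1}2\rho^2\geq0.16\rho-0.21\rho^2>0 .\qedhere
\]
\end{proof}

For the second case we introduce the best constant
\[
\mathcal C:=\inf_E\frac{p(E)+\sqrt2\,g(E)}{\sqrt{m(E)}}\in[1,K],
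\]
where the infimum is over all sets of positive finite area and finite perimeter. We will use the inequality
\begin{equation}\label{split}
\sqrt{1-s}\geq K(1-\sqrt s)\qquad\text{for }s\in[\tfrac12,1].
\end{equation}
It holds because $\sqrt{1-s}+K\sqrt s$ is concave and equals $K$ at both ends of the interval.

\begin{lemma}\label{lem neck}
Let $E=\Omega\setminus H$ be indecomposable, with $r_1<r_2/10$. Then
\[
p(E)+\sqrt2\,g(E)\geq(\mathcal C+10^{-3})\sqrt{m(E)}.
\]
\end{lemma}

\begin{proof}
Scale so that $m(E)=1$. Then $r_2\geq1$. Let $\sigma$ be the union of the segments from $O$ to $Q_1$ and to $Q_2$. It has length $2r_1$ and, apart from its endpoints, lies in $\Omega$. It divides $\Omega$ into two Jordan domains $\Omega_1,\Omega_2$, bounded by $\sigma$ and by the two arcs $\Gamma_1,\Gamma_2$ of $\Gamma$ from $Q_1$ to $Q_2$. Each arc contains one of the points $P_1,P_2$. Set
\[
E_i:=E\cap\Omega_i,\qquad m_i:=m(E_i),\qquad\Sigma_i:=\Gamma_i\cup(\pa^*H\cap\Omega_i),
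\]
labelled so that $m_1\geq\frac12$. By (S1), up to null sets, $\Sigma_1$ and $\Sigma_2$ are disjoint subsets of $\pa^*E$, and $\Sigma_i\subset\pa^*E_i\subset\Sigma_i\cup\sigma$. Therefore
\begin{equation}\label{cut}
P(E)\geq P(E_1)-2r_1+\Ha^1(\Sigma_2).
\end{equation}

To estimate the last term we use the field $x/r_2$. Its norm is at most one on $\overline\Omega$, and it is tangent to $\sigma$. By the divergence theorem on $E_2$, its flux through $\Sigma_2$ is $2\pi m_2/r_2$. On $\Gamma_2$ we apply Lemma \ref{lem crossing} with $N=2$ and $\phi=r/r_2$, and on the rest of $\Sigma_2$ we bound the flux by the length. This gives
\[
\Ha^1(\Sigma_2)\geq\frac{2\pi m_2}{r_2}+2\int_{r_1}^{r_2}\sqrt{1-r^2/r_2^2}\,dr\geq\frac{2\pi m_2}{r_2}+\frac\pi2r_2-2r_1 .
\]
Inserting this in \eqref{cut}, we find
\begin{equation}\label{cut p}
p(E)\geq p(E_1)+\frac{m_2}{r_2}+\frac{r_2}4-\frac{2r_1}\pi .
\end{equation}

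Next, projection onto the convex set $\{|y|\leq r_2\}$ does not increase the distance to any point of $E_1$. So $g_y(E_1)$ attains its maximum at a point of that disc, which is within distance $2r_2$ of all of $E_2$. Hence
\begin{equation}\label{cut g}
g(E)\geq g(E_1)+\frac{m_2}{4r_2}.
\end{equation}

We combine \eqref{cut p} and \eqref{cut g} with the definition of $\mathcal C$, applied to $E_1$. Since $\frac14-\frac1{5\pi}>0.186$ and $1+\frac{\sqrt2}4>1.353$, we obtain
\[
p(E)+\sqrt2\,g(E)\geq\mathcal C\sqrt{m_1}+0.186\,r_2+1.353\,\frac{m_2}{r_2}\geq\mathcal C\sqrt{m_1}+\sqrt{m_2}+10^{-3}.
\]
In the last step we used $r_2\geq1$ and $4\cdot0.185\cdot1.353>1$. Finally $\sqrt{m_2}\geq\mathcal C(1-\sqrt{m_1})$ by \eqref{split}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm plane}}]
Let $\mathcal C':=\min\{K,\mathcal C+10^{-3}\}$. By Lemmas \ref{lem holes} and \ref{lem neck}, every indecomposable set satisfies $p+\sqrt2\,g\geq\mathcal C'\sqrt m$.

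Now let $m(E)=1$, and let $E_j$ be the components of $E$, with $m_j:=m(E_j)$ in decreasing order. We claim that
\[
\sum_{j\geq2}\sqrt{m_j}\geq K(1-\sqrt{m_1}).
\]
If $m_1\geq\frac12$, the sum is at least $\sqrt{1-m_1}$ and we use \eqref{split}. If $m_1\leq\frac12$, it is at least $(1-m_1)/\sqrt{m_1}=(1+m_1^{-1/2})(1-\sqrt{m_1})$, and $1+m_1^{-1/2}\geq K$. Consequently
\[
p(E)+\sqrt2\,g(E)\geq p(E_1)+\sqrt2\,g(E_1)+\sum_{j\geq2}\sqrt{m_j}\geq\mathcal C'\sqrt{m_1}+K(1-\sqrt{m_1})\geq\mathcal C' .
\]
Taking the infimum gives $\mathcal C\geq\mathcal C'$, which forces $\mathcal C=K$.

If $E$ has more than one component, then $g(E)>g(E_1)$ and the inequality is strict. If $E$ is indecomposable and not a disc, it is strict by Lemmas \ref{lem holes} and \ref{lem neck}.
\end{proof}

Part (i) of the Main Theorem now follows. For $\e<\sqrt2$ we take a convex combination of Theorem \ref{thm plane} and the isoperimetric inequality. For the other direction, take two discs of radius $1/\sqrt2$ whose distance tends to infinity. They have $m=1$, $p=\sqrt2$ and $g\to1/\sqrt2$. The limit $\sqrt2+\e/\sqrt2$ is less than $1+\e$ exactly when $\e>\sqrt2$.

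\begin{remark}
The cut in Lemma \ref{lem neck} cannot be avoided. Join two discs of radius $1/\sqrt2$, centered at $(\pm1,0)$, by a very thin tube along the axis. The origin is an alternating point, and there $p+\sqrt2\,g_O$ is about $2.36$, which is less than $K$.
\end{remark}

\section{The spherical case}\label{sec sphere}

\noindent
In this section we prove part (ii) of the Main Theorem. The threshold satisfies $\e_v\leq\sqrt3-1<\frac34$, and for such values no cutting is needed.

\begin{theorem}\label{thm jordan sphere}
Let $\Omega\subset\Sf^2$ be a Jordan domain of area $4\pi v$ which is not a cap. Then
\[
p(\Omega)+\tfrac34\,g(\Omega)>\tfrac74\,I(v).
\]
\end{theorem}

\begin{proof}
Write $|\Omega|=2\pi(1-\cos R)$ with $R\in(0,\pi)$, so that $I(v)=\sin R$. Set
\[
\mu:=\frac{r_1+r_2}2,\qquad a:=\cos\frac{r_2-r_1}2,\qquad D:=\frac{1-a}{\sin\mu},\qquad\psi(r):=\frac{a-\cos\mu\cos r}{\sin\mu\sin r}.
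\]
Since $0<r_1<r_2<\pi$, we have $|\cos\mu|<a<1$. In particular $\psi>0$. On $[r_1,r_2]$ we also have $\psi\leq1$, because $(1-\psi)\sin\mu\sin r=\cos(r-\mu)-a$. We divide the proof into three steps.

\medskip
\noindent\textbf{Step 1.} We first compute some integrals. Let $z:=\cos r$ and $z_i:=\cos r_i$. Then $z_1+z_2=2a\cos\mu$, $(z_1-z_2)^2=4\sin^2\mu\,(1-a^2)$, and
\[
\sqrt{1-\psi^2}\,|dr|=\frac{\sqrt{(z_1-z)(z-z_2)}}{\sin\mu\,(1-z^2)}\,|dz| .
\]
The second formula in \eqref{integrals}, with $s=1\mp z$, gives
\[
\int_{z_2}^{z_1}\frac{\sqrt{(z_1-z)(z-z_2)}}{1\mp z}\,dz=\pi(1-a)(1\pm\cos\mu).
\]
Adding the two identities, we find
\begin{equation}\label{mass}
\int_{r_1}^{r_2}\sqrt{1-\psi^2}\,dr=\pi D .
\end{equation}
Let a bar denote the mean on $[r_1,r_2]$ with respect to the weight $\sqrt{1-\psi^2}$. Subtracting the two identities, and then using the first formula in \eqref{integrals}, we get
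\[
\bar z=\cos\mu,\qquad\overline{\sin^2r}=\frac{1+a}2\sin^2\mu,\qquad\overline{z\sin^2r}=a\cos\mu\;\overline{\sin^2r}.
\]
The function $\ell:=\psi\sin r=(a-z\cos\mu)/\sin\mu$ is affine in $z$. Hence
\begin{equation}\label{moments}
\bar\ell=\frac{a-\cos^2\mu}{\sin\mu},\qquad\overline{\ell^2}-\bar\ell^{\,2}=\frac{1-a}2\cos^2\mu,\qquad\overline{\ell\sin^2r}=\frac{a(1+a)}2\sin^3\mu .
\end{equation}
Since $\sin^2\mu\geq1-a^2$, we deduce that
\begin{equation}\label{ell}
a\geq\bar\ell=\sin\mu\Bigl(1-\frac{1-a}{\sin^2\mu}\Bigr)\geq\frac a{1+a}\sin\mu\geq a(1-a).
\end{equation}

\medskip
\noindent\textbf{Step 2.} We now apply \eqref{key}. Away from $\pm O$, the fields $\nabla r/\sin r$ and $\cot r\,\nabla r$ have divergence $0$ and $-1$. Since $O\in\Omega$ and $-O\notin\overline\Omega$, their fluxes through $\Gamma$ are $2\pi$ and $2\pi\cos R$. Therefore
\begin{equation}\label{flux}
\frac1{2\pi}\int_\Gamma\psi\la\nu,\nabla r\ra\,d\Ha^1=\frac{a-\cos\mu\cos R}{\sin\mu}=\sin R-\frac{\cos(R-\mu)-a}{\sin\mu}\geq\sin R-D .
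\end{equation}

With $\phi=\psi$, the relations \eqref{key}, \eqref{mass} and \eqref{flux} give $p(\Omega)\geq\sin R+D\geq\sin R+1-a$. As $g(\Omega)\geq0$, this proves the theorem when $a<\frac14$.

For $a\geq\frac14$ we choose $\phi=\frac74\psi-\frac34$. Then $|\phi|\leq1$ and
\[
\sqrt{1-\phi^2}=\frac{\sqrt7}4\sqrt{1-\psi^2}\;f(\psi),\qquad\text{where }f(t):=\sqrt{\frac{1+7t}{1+t}}.
\]
The same three relations now yield
\[
p(\Omega)+\frac34\,g_O(\Omega)\geq\frac74(\sin R-D)+\frac{\sqrt7}2\,D\;\overline{f(\psi)} .
\]
It remains to show that $\overline{f(\psi)}>\sqrt7/2$. Note that $\sqrt7/2<1.323$.

\medskip
\noindent\textbf{Step 3.} The function $f$ is increasing and concave, with $f(0)=1$ and $f(1)=2$. So $f(t)\geq1+t$ on $[0,1]$. We write $\ell=\psi^{2/3}(\ell\sin^2r)^{1/3}$ and use H\"older's inequality together with \eqref{moments} and \eqref{ell}:
\[
\bar\psi\geq\frac{\bar\ell^{\,3/2}}{\bigl(\overline{\ell\sin^2r}\bigr)^{1/2}}\geq\frac{\sqrt2\,a}{(1+a)^2}.
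\]
The right-hand side is increasing on $[0,1]$ and exceeds $0.323$ at $a=0.55$. This settles the case $a\geq0.55$.

For $0.25\leq a\leq0.55$ we use the bound
\begin{equation}\label{quadratic}
f(t)\geq1+2.4\,t-2t^2\qquad\text{for }t\in[0,1].
\end{equation}
After squaring, \eqref{quadratic} reduces to
\[
\chi(t):=1.2-6.56\,t+7.84\,t^2+5.6\,t^3-4t^4\geq0 .
\]
This holds because $\chi$ is convex on $[0,1]$, with $\chi(\frac13)>0.042$ and $|\chi'(\frac13)|<0.06$.

We have $0<\ell\leq\psi$, and $2.4\,t-2t^2$ is increasing on $[0,0.6]$. So \eqref{quadratic}, \eqref{moments} and \eqref{ell} give
\[
\overline{f(\psi)}\geq\overline{f(\ell)}\geq1+2.4\,\bar\ell-2\bar\ell^{\,2}-a^2(1-a)\geq1+a(1-a)(2.4-3a+2a^2).
\]
The last polynomial is concave, since its second derivative $-10.8+30a-24a^2$ is negative. It exceeds $1.33$ at $a=0.25$ and at $a=0.55$, and hence in between. This completes the proof.
\end{proof}

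\begin{proof}[\textbf{Proof of the Main Theorem, part (ii)}]
The definition of $\e_v$ is equivalent to
\[
(1+\e_v)\,I(v)=2I(v/2).
\]
This common number is the value of $p+\e_v\,g$ both on a cap and on a union of two equal antipodal caps. We show that every $E$ of area $4\pi v$ satisfies
\begin{equation}\label{threshold}
p(E)+\e_v\,g(E)\geq2I(v/2),
\end{equation}
and we determine the cases of equality.

Decompose $E$ as in (S2), and let $v_j:=|\Omega_j|/4\pi\in(0,\frac12]$ be in decreasing order. From $v=k+\sum\epsilon_jv_j$ and $v\leq\frac12$ we get $\sum v_j\geq|v-k|\geq v$. Moreover $g_y(E)=\sum\epsilon_j\,g_y(\Omega_j)$ for every $y$.

Assume first that $v_1\leq v/2$. The function $I(t)/t$ is strictly decreasing, so by \eqref{iso sphere}
\[
p(E)\geq\sum_jI(v_j)\geq\frac{I(v/2)}{v/2}\sum_jv_j\geq2I(v/2),
\]
and \eqref{threshold} follows. If equality holds in \eqref{threshold}, there are exactly two domains, both are caps of area $2\pi v$, and $g_y(E)=0$ for all $y$. Let $y$ be the center of $\Omega_1$. Then $|g_y(\Omega_2)|=g_y(\Omega_1)=p(\Omega_2)$, so $\Omega_2$ is centered at $y$ or $-y$. The two boundary circles are distinct, hence $\Omega_2=-\Omega_1$. Thus $E=\Omega_1\cup\Omega_2$, or $v=\frac12$ and $E$ is the complement of this union.

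Assume now that $v_1>v/2$. We have $g(E)\geq g(\Omega_1)-\sum_{j\geq2}p(\Omega_j)$. Since $\e_v<\frac34$, Theorem \ref{thm jordan sphere} and \eqref{iso sphere} give
\[
p(\Omega_1)+\e_v\,g(\Omega_1)\geq(1+\e_v)I(v_1),
\]
with equality only for caps. Using also the concavity of $I$, we obtain
\[
p(E)+\e_v\,g(E)\geq(1+\e_v)I(v_1)+(1-\e_v)\sum_{j\geq2}I(v_j)\geq(1+\e_v)I(v_1)+(1-\e_v)I\bigl((v-v_1)_+\bigr).
\]
As a function of $v_1$, the right-hand side is strictly concave on $[v/2,v]$ and equals $2I(v/2)$ at both ends. It is strictly increasing on $[v,\frac12]$. This proves \eqref{threshold}. Equality forces $v_1=v$, no other domain, and $\Omega_1$ a cap, so that $E$ is a cap.

We have proved the statement for $\e=\e_v$. For $\e<\e_v$ we take a convex combination of \eqref{threshold} and \eqref{iso sphere}, which leaves only the caps. For $\e>\e_v$ we add $(\e-\e_v)\,g(E)\geq0$ to \eqref{threshold}, which leaves only the minimizers with $g(E)=0$.
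\end{proof}

\begin{thebibliography}{99}

\bibitem{AFN}
A. Alvino, V. Ferone \& C. Nitsch.
A sharp isoperimetric inequality in the plane.
{\em J. Eur. Math. Soc.} 13 (2011), 185--206.

\bibitem{ACMM}
L. Ambrosio, V. Caselles, S. Masnou \& J.-M. Morel.
Connected components of sets of finite perimeter and applications to image processing.
{\em J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{BBJ}
M. Barchiesi, A. Brancolini \& V. Julin.
Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality.
{\em Ann. Probab.} 45 (2017), 668--697.

\bibitem{BJ}
M. Barchiesi \& V. Julin.
Symmetry of minimizers of a Gaussian isoperimetric problem.
arXiv:1805.03161 (2018).

\bibitem{BCH}
C. Bianchini, G. Croce \& A. Henrot.
On the quantitative isoperimetric inequality in the plane.
{\em ESAIM Control Optim. Calc. Var.} 23 (2017), 517--549.

\bibitem{BDF}
V. B\"ogelein, F. Duzaar \& N. Fusco.
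A quantitative isoperimetric inequality on the sphere.
{\em Adv. Calc. Var.} 10 (2017), 223--265.

\bibitem{Bon}
T. Bonnesen.
\"Uber das isoperimetrische Defizit ebener Figuren.
{\em Math. Ann.} 91 (1924), 252--268.

\bibitem{CG}
O. Chodosh \& M. Gianocca.
No compromise in the liquid drop model.
arXiv:2608.11517 (2026).

\bibitem{CL}
M. Cicalese \& G. P. Leonardi.
Best constants for the isoperimetric inequality in quantitative form.
{\em J. Eur. Math. Soc.} 15 (2013), 1101--1129.

\bibitem{Fed}
H. Federer.
{\em Geometric measure theory.}
Springer, New York (1969).

\bibitem{FMP}
A. Figalli, F. Maggi \& A. Pratelli.
A mass transportation approach to quantitative isoperimetric inequalities.
{\em Invent. Math.} 182 (2010), 167--211.

\bibitem{Fug}
B. Fuglede.
Bonnesen's inequality for the isoperimetric deficiency of closed curves in the plane.
{\em Geom. Dedicata} 38 (1991), 283--300.

\bibitem{FJ}
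N. Fusco \& V. Julin.
A strong form of the quantitative isoperimetric inequality.
{\em Calc. Var. Partial Differential Equations} 50 (2014), 925--937.

\bibitem{FuMP}
N. Fusco, F. Maggi \& A. Pratelli.
The sharp quantitative isoperimetric inequality.
{\em Ann. of Math.} 168 (2008), 941--980.

\bibitem{GMR}
A. Guerra, J. M. Machado \& J. P. G. Ramos.
On the effective sharp stability of the Faber--Krahn inequality.
arXiv:2609.07772 (2026).

\bibitem{HL}
S. Hensel \& T. Laux.
The quantitative isoperimetric inequality: a calibration argument.
arXiv:2606.17172 (2026).

\bibitem{Ju}
V. Julin.
Isoperimetric problem with a Coulombic repulsive term.
{\em Indiana Univ. Math. J.} 63 (2014), 77--89.

\bibitem{Ma}
F. Maggi.
{\em Sets of finite perimeter and geometric variational problems.}
Cambridge University Press, Cambridge (2012).

\end{thebibliography}
\end{document}
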